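\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title[The Arnoux--Rauzy language]{The Arnoux--Rauzy language:\\
growth, palindromes and the Markoff--Hurwitz exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of Sturmian words of length $n$ is asymptotic to $n^3/\pi^2$.
We solve the corresponding counting problem for Arnoux--Rauzy words on $k\ge3$ letters.
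Their number is asymptotic to a constant times $n^{\beta_k+1}$, where $\beta_k$ is Baragar's exponent of the Markoff--Hurwitz equation in $k+1$ variables; on three letters, $\beta_3+1=3.44\ldots$
The generating function has the unit circle as a natural boundary for every $k$.
We prove that directive words, ordered by the length of their iterated palindromic closure, equidistribute in every finite group.
It follows that the number of Arnoux--Rauzy palindromes of length $n$ is asymptotic to a constant times $n^{\beta_k}$ along each parity, the constant for odd $n$ being $k$ times the one for even $n$.
Finally, we find the second term in the expansion of $\beta_k$ for large $k$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The counting problem}
An \textbf{Arnoux--Rauzy sequence} on the alphabet $\cA=\{1,\dots,k\}$ is a uniformly recurrent sequence in which, for every $n$, exactly one factor of length $n$ extends in more than one way to the right, exactly one does so to the left, and each of them extends on that side by all $k$ letters~\cite{AR91}. For $k=2$ these are the Sturmian sequences. We denote by $\cE$ the set of the finite words that occur in some Arnoux--Rauzy sequence. Its elements are the \textbf{Arnoux--Rauzy words}, also called finite episturmian words~\cite{DJP01,GJ09}. Let $E(n)$ be the number of words of length $n$ in $\cE$, and $P(n)$ the number of palindromes among them.

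A single Arnoux--Rauzy sequence has $(k-1)n+1$ factors of length $n$. The problem is to find how many all of them have together, that is, to determine the asymptotics of $E(n)$ and $P(n)$.

\subsection*{Earlier work}
For $k=2$, Lipatov~\cite{Lip82} and Mignosi~\cite{Mig91} proved that
\[
  E(n)=1+\sum_{m=1}^n(n+1-m)\,\varphi(m)\ \sim\ \frac{n^3}{\pi^2},
\]
where $\varphi$ is Euler's function, and de Luca and De Luca~\cite{dLDL06} expressed $P(n)$ through $\varphi$ as well. For another classical generalization of Sturmian words, the codings of exchanges of three intervals, Ambro\v{z}, Frid, Mas\'akov\'a and Pelantov\'a~\cite{AFMP11} showed that the count has order $n^4$.

The work closest to ours is that of Mignosi and Zamboni~\cite{MZ02}. They extended the exact formula for $E(n)$ to every $k$, with $\varphi$ replaced by a function that counts the integer vectors on which a multidimensional Euclidean algorithm succeeds. For $k\ge3$ success is not a coprimality condition, and the formula does not show how fast $E(n)$ grows. To our knowledge, the order of growth had not been determined for any $k\ge3$.

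\subsection*{Main result 1: the number of words}
From now on $k\ge3$. Baragar~\cite{Bar98} proved that the Markoff--Hurwitz equation
\[
  x_0^2+x_1^2+\dots+x_k^2=(k+1)\,x_0x_1\cdots x_k
\]
has $(\log R)^{\beta+o(1)}$ integer solutions of height at most $R$, for a number $\beta=\beta_k$.

\begin{theorem}\label{thm:words}
There is $C=C_k>0$ such that $E(n)\sim C\,n^{\beta+1}$ as $n\to\infty$. Moreover, the unit circle is a natural boundary of $\sum_nE(n)x^n$.
\end{theorem}

By the bounds of Baragar~\cite{Bar98} and De Leo~\cite{DL26}, the exponent $\beta+1$ lies in $[3.4411,3.4465]$ for $k=3$, in $[3.74,3.777]$ for $k=4$ and in $(4.0002,4.048)$ for $k=5$. In none of these cases is it an integer.

The asymptotic formula comes from an identification: the sums of the Mignosi--Zamboni function count the elements of the matrix semigroup that Gamburd, Magee and Ronan~\cite{GMR19} studied for the Markoff--Hurwitz equation. Once this is seen, the formula is a short deduction from their theorem (Theorem~\ref{thm:GMR} below), which is our main analytic input.

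\subsection*{Main result 2: the number of palindromes}

\begin{theorem}\label{thm:pal}
With $C$ as in Theorem~\ref{thm:words}, as $n\to\infty$,
\[
  P(n)\ \sim\ \frac{(\beta+1)\,C}{k^2-1}\,n^{\beta}\times
  \begin{cases}1,& n\text{ even},\\ k,& n\text{ odd}.\end{cases}
\]
\end{theorem}

The theorem of~\cite{GMR19} directly gives only the asymptotics of $P(n)+P(n+1)$. We separate the two parities by the following general result. In it, $\pi_I$ is the iterated palindromic closure of the word $I$ (Section~\ref{sec:words}).

\begin{theorem}\label{thm:equi}
Let $\theta$ be a homomorphism of the free monoid $\cA^*$ onto a finite group $G$. Then, for every $g\in G$,
\[
  \lim_{n\to\infty}\frac{\#\{I:\ \abs{\pi_I}\le n,\ \theta(I)=g\}}{\#\{I:\ \abs{\pi_I}\le n\}}=\frac1{\abs G}.
\]
\end{theorem}

For Schottky semigroups in $SL_2(\mathbb Z)$, counts in congruence classes were obtained with transfer operators by Magee, Oh and Winter~\cite{MOW19}. We use instead a maximum principle, of the kind introduced in renewal theory by Erd\H{o}s, Feller and Pollard~\cite{EFP49}.

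\subsection*{Main result 3: large alphabets}
Baragar showed that $\beta_k=\log_2k+o(k^{-0.58})$. We identify the next term.

\begin{theorem}\label{thm:large}
As $k\to\infty$,
\[
  \beta_k=\log_2k+\frac{k^{1-\log_23}}{\log2}+O(k^{-0.78}).
\]
\end{theorem}

\subsection*{Organization}
Section~\ref{sec:words} expresses $E$ and $P$ through the number of central words. Section~\ref{sec:matrices} passes to matrices and proves Theorem~\ref{thm:words}. Section~\ref{sec:equi} proves Theorems~\ref{thm:equi} and~\ref{thm:pal}, and Section~\ref{sec:large} proves Theorem~\ref{thm:large}.

\section{Central words and their extensions}\label{sec:words}

In this section we find the number of ways in which a word of $\cE$ can be extended. The resulting formula for $E$ is that of~\cite{MZ02}. We include a proof because the same argument treats palindromes.

For $j\in\cA$ let $\mu_j$ be the substitution $j\mapsto j$, $a\mapsto ja$ for $a\ne j$, and put $\Phi_j(v)=\mu_j(v)\,j$. The \textbf{central words} $\pi_I$, $I\in\cA^*$, are defined by
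\[
  \pi_\emptyset=\emptyset,\qquad \pi_{jI}=\Phi_j(\pi_I),
\]
where $\emptyset$ is the empty word; $I$ is the \textbf{directive word} of $\pi_I$. By Justin's formula, $\pi_I$ is the iterated palindromic closure of $I$. We use the following standard description of $\cE$.

\begin{lettertheorem}[see \cite{AR91,DJP01,GJ09}]\label{thm:lang}
A word belongs to $\cE$ if and only if it is a factor of a central word.
\end{lettertheorem}

A word $v$ has $\abs v+1$ cuts, its two ends included. To obtain $\Phi_j(v)$, write a new letter $j$ at every cut and erase the old letters $j$. So $\Phi_j$ is injective, commutes with reversal, and preserves prefixes, suffixes and factors. In particular central words are palindromes, and $\Phi_j(\cE)\subset\cE$. In $\Phi_j(v)$ every letter other than $j$ stands between two letters $j$, and the factors that begin and end with $j$ are the images of the factors of $v$. Hence, if each of $a,b$ is a letter or is empty,
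\begin{equation}\label{eq:desub}
  a\,\Phi_j(v)\,b\ \text{ is a factor of }\Phi_j(v')\quad\Longleftrightarrow\quad avb\ \text{ is a factor of }v'.
\end{equation}

\begin{lemma}\label{lem:tree}
The map $I\mapsto\pi_I$ is injective. Let $w$ be a prefix of a central word. The number of letters $a$ such that $wa$ is a prefix of a central word is $k$ if $w$ is central, and $1$ otherwise.
\end{lemma}

\begin{proof}
Since $\Phi_i(vj)$ begins with $\Phi_i(v)j$, induction on $\abs I$ shows that $\pi_Ij$ is a prefix of $\pi_{Ij}$. So, if $I$ is a proper prefix of $J$, then $\pi_I$ is a proper prefix of $\pi_J$. If neither of $I,J$ is a prefix of the other and $K$ is their longest common prefix, then $\pi_I$ and $\pi_J$ both begin with $\pi_K$ and differ in the next letter. All the claims follow.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $w\in\cE$.
\begin{enumerate}
\item[(i)] The number of letters $a$ with $wa\in\cE$ is $k$ if $w$ is a suffix of a central word, and $1$ otherwise.
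\item[(ii)] If $w$ is a palindrome, the number of letters $a$ with $awa\in\cE$ is $k$ if $w$ is central, and $1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
For all letters $a,b$, the word $ab$ is a prefix of $\pi_{ab}$. By~\eqref{eq:desub} and induction, $a\pi_Ib\in\cE$ for every $I$. This gives the value $k$ in both statements.

There is always at least one extension. In (i) this follows from Lemma~\ref{lem:tree}. In (ii) we use induction on $\abs w$. Let $w\neq\emptyset$ be a factor of $\pi_{jI}$. If $w$ does not begin with $j$, then $jwj$ is also a factor of $\pi_{jI}$. Otherwise $w=\Phi_j(v)$ for a shorter palindrome $v\in\cE$, and $ava\in\cE$ implies $awa\in\cE$.

It remains to identify the words with two extensions, which we do by induction on $\abs w$. Call $w$ \emph{alternating} if it is a factor of $\pi_{xy^m}=(xy)^mx$ for some $m\ge0$ and some letters $x\ne y$. An alternating word is a suffix of a central word, and an alternating palindrome is central. So assume that $w$ is not alternating. Then only one letter $j$ occurs in every factor of length two of $w$, and every central word that contains $w$ has the form $\pi_{jI}$ with this $j$.

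(i) Let $wa,wb\in\cE$ with $a\ne b$. One of $a,b$ differs from $j$, so $w$ ends with $j$. Put $w^+=w$ if $w$ begins with $j$, and $w^+=jw$ otherwise. Every occurrence of $w$ in a word $\pi_{jI}$ extends to an occurrence of $w^+$, and $w^+=\Phi_j(v)$ with $\abs v<\abs w$. By~\eqref{eq:desub}, $va,vb\in\cE$. So $v$ is a suffix of some $\pi_J$, and $w$ is a suffix of $\pi_{jJ}$.

(ii) Let $awa,bwb\in\cE$ with $a\neq b$. As before, $w$ begins and ends with $j$, so $w=\Phi_j(v)$ for a shorter palindrome $v$. By~\eqref{eq:desub}, $ava,bvb\in\cE$. So $v$ is central, and then so is $w$.
\end{proof}

Let $b(n)=\#\{I:\abs{\pi_I}=n\}$ and $B(n)=\sum_{m\le n}b(m)$, with $B(-1)=0$.

\begin{corollary}\label{cor:rec}
For every $n\ge0$,
\begin{align}
  E(n+1)-E(n)&=(k-1)+(k-1)^2B(n-1),\label{eq:E}\\
  P(n+2)-P(n)&=(k-1)\,b(n).\label{eq:P}
\end{align}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:tree}, exactly $1+(k-1)B(n-1)$ words of length $n$ are prefixes of central words. By reversal, the same number are suffixes. Now apply Lemma~\ref{lem:ext}.
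\end{proof}

For instance, for $k=3$ the sequence $b$ begins with $1,3,3,9$, and $E$ with $1,3,9,27,57,123$.

\medskip
The parity of $\abs{\pi_I}$ can be read in a finite group. Let $\theta_0$ be the homomorphism of $\cA^*$ onto the symmetric group of $\{0,1,\dots,k\}$ that sends $j$ to the transposition $(0\ j)$.

\begin{lemma}\label{lem:parity}
$\abs{\pi_I}$ is even if and only if $\theta_0(I)$ fixes $0$.
\end{lemma}

\begin{proof}
Define the centre of a palindrome to be its middle letter if its length is odd, and $0$ otherwise. By the description of $\Phi_j$ through cuts, if $v$ has centre $0$, $j$ or $a\notin\{0,j\}$, then $\Phi_j(v)$ has centre $j$, $0$ or $a$, respectively. So the centre of $\pi_I$ is $\theta_0(I)(0)$.
\end{proof}

\section{From words to matrices}\label{sec:matrices}

In this section we count the central words and prove Theorem~\ref{thm:words}. Let $e_1,\dots,e_k$ be the standard column vectors and $\one$ their sum. For $j\in\cA$ and $I=i_1\cdots i_r$ put
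\[
  A_j=\mathrm{Id}+(\one-e_j)e_j^{T},\qquad A_I=A_{i_1}\cdots A_{i_r},\qquad \nu_I=\one^TA_I\one .
\]
On column vectors, $A_j$ adds the $j$-th coordinate to all the others. On row vectors, it replaces the $j$-th coordinate by the sum of all of them. For a non-negative row vector $w$ we write $\abs w=w\one$.

\begin{lemma}\label{lem:length}
$(k-1)\abs{\pi_I}+k=\nu_{\bar I}$, where $\bar I$ is the reversal of $I$.
\end{lemma}

\begin{proof}
Let $\mu_I=\mu_{i_1}\circ\dots\circ\mu_{i_r}$, and let $\ell(I)$ be the column of the lengths $\abs{\mu_I(a)}$, $a\in\cA$. Then $\ell(Ij)=A_j\ell(I)$, so $\ell(I)=A_{\bar I}\one$. By induction on $\abs I$, $\pi_{Ij}=\mu_I(j)\pi_I$. So appending $j$ to $I$ increases both sides of the identity by $(k-1)\abs{\mu_I(j)}$. For $I=\emptyset$ both sides equal $k$.
\end{proof}

The next theorem is stated in~\cite{GMR19} for matrices that differ from ours by transposition and by permutations of the coordinates. The form below is the one worked out by De Leo~\cite[\S10]{DL26}.

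\begin{lettertheorem}[Gamburd--Magee--Ronan {\cite[Thm.~13]{GMR19}}]\label{thm:GMR}
The exponent $\beta=\beta_k$ is greater than $1$. There is a positive continuous function $h$ on the simplex $\{0\le w_1\le\dots\le w_k,\ \abs w=1\}$ such that, uniformly on this simplex,
\[
  \#\{I:\ I\text{ does not begin with }k,\ \ wA_I\one\le r\}=h(w)\,r^\beta\bigl(1+o(1)\bigr)\qquad(r\to\infty).
\]
\end{lettertheorem}

Permuting the coordinates permutes the $A_j$, so the same asymptotics hold for every order of the coordinates, with $k$ replaced by an index of a largest coordinate. Take $w=\one^T/k$, and sum over the $k$ choices of this index. Every non-empty word is counted $k-1$ times, so $\#\{I:\nu_I\le r\}$ is asymptotic to a positive multiple of $r^\beta$. By Lemma~\ref{lem:length}, there is $\kappa>0$ such that
\begin{equation}\label{eq:B}
  B(n)\sim\kappa\,n^\beta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
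Summing~\eqref{eq:E} and using~\eqref{eq:B}, we get $E(n)\sim Cn^{\beta+1}$ with
\begin{equation}\label{eq:C}
  C=\frac{(k-1)^2\kappa}{\beta+1}.
\end{equation}

The series $F(x)=\sum E(n)x^n$ has integer coefficients and radius of convergence $1$. By the P\'olya--Carlson theorem~\cite{Car21}, such a series is rational or has the unit circle as a natural boundary. Suppose that it is rational. Since $F(x)\asymp(1-x)^{-\beta-2}$ as $x\uparrow1$, the exponent $\beta$ is an integer. For $k=3$ this contradicts the bounds $2.430<\beta_3<2.477$ of~\cite[Thm.~0.1]{Bar98}.

Let $k\ge4$. By~\eqref{eq:E}, $\sum b(n)x^n$ is rational too. By Fatou's lemma on rational series, $b$ eventually satisfies a monic linear recurrence with integer coefficients, so it is eventually periodic modulo every integer. On a two-letter alphabet there are $\varphi(n+2)$ central words of length $n$~\cite{dLM94}. The words with at least three different letters fall into orbits, under the permutations of $\cA$, whose sizes are multiples of $k(k-1)(k-2)$. Therefore, for $n\ge1$,
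\[
  b(n)\equiv k+\binom k2\bigl(\varphi(n+2)-2\bigr)\pmod{k(k-1)(k-2)} .
\]
So $\varphi$ is eventually periodic modulo $q=2(k-2)\ge4$. Let $L$ be a period divisible by $q$, and choose large primes $p\equiv-1$ and $p'\equiv1\pmod L$. Then $p^2\equiv p'\pmod L$, while $\varphi(p^2)\equiv2$ and $\varphi(p')\equiv0\pmod q$, a contradiction.
\end{proof}

\section{Equidistribution in finite groups}\label{sec:equi}

In this section we prove Theorem~\ref{thm:equi} and deduce Theorem~\ref{thm:pal}. We consider the largest asymptotic proportion that an element of $G$ can have in the counts of Theorem~\ref{thm:GMR}. We show that this proportion is nearly attained by all the elements of $G$ in one and the same count.

\subsection*{States and runs}
A \textbf{state} is a pair $x=(w,i)$, where $w\neq0$ is a non-negative row vector and $w_i$ is a largest coordinate of $w$. We put $\abs x=\abs w$ and
\[
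  S(x)=\{I:\ I\text{ does not begin with }i,\ \ wA_I\one\le1\}.
\]
By Theorem~\ref{thm:GMR}, there are $c_1,c_2,\delta>0$ such that
\begin{equation}\label{eq:bounds}
  \#S(x)\ge c_1\abs x^{-\beta}\quad\text{if }\abs x\le\delta,\qquad\qquad
  \#S(x)\le c_2\abs x^{-\beta}\quad\text{for all }x .
\end{equation}
The upper bound extends to $\abs x>\delta$ because $S(x)$ grows when $w$ is scaled down, and is empty for $\abs x>1$.

If $J\neq\emptyset$ does not begin with $i$ and ends with $j$, then $xJ=(wA_J,j)$ is again a state. A \textbf{run} is a word $j^m$ with $m\ge1$. For $j\ne i$ we have $w_j\le\abs w/2$, so
\begin{equation}\label{eq:run}
  \abs{xj^m}=\abs w+m(\abs w-w_j)\ \in\ \bigl[(1+\tfrac m2)\abs x,\ (1+m)\abs x\bigr].
\end{equation}
Splitting off the first maximal run of a word gives, for $\abs x\le1$,
\begin{equation}\label{eq:split}
  S(x)=\{\emptyset\}\ \sqcup\ \bigsqcup_{j\ne i}\ \bigsqcup_{m\ge1}j^m\,S(xj^m).
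\end{equation}

For $\abs x\le1$ and $g\in G$, let $f(x,g)$ be the proportion of the $I\in S(x)$ with $\theta(I)=g$, and put
\[
  M=\limsup_{\abs x\to0}\ \max_{g\in G}f(x,g).
\]

\begin{lemma}[maximum principle]\label{lem:max}
Let $x_n=(w^{(n)},i)$ be states with $\abs{x_n}\to0$ and $f(x_n,g)\to M$. Then $f\bigl(x_nJ,\theta(J)^{-1}g\bigr)\to M$ for every non-empty word $J$ that does not begin with $i$.
\end{lemma}

\begin{proof}
By induction on the number of maximal runs, we may assume that $J$ is a run. For a run $R=j^m$ with $j\ne i$, let
\[
  p_n(R)=\frac{\#S(x_nR)}{\#S(x_n)},\qquad f_n(R)=f\bigl(x_nR,\theta(R)^{-1}g\bigr),
\]
with $f_n(R)=0$ if $S(x_nR)$ is empty. Since $\#S(x_n)\to\infty$, \eqref{eq:split} gives
\[
  \sum_Rp_n(R)\bigl(M-f_n(R)\bigr)=M-f(x_n,g)+o(1)\longrightarrow0 .
\]
By~\eqref{eq:bounds} and~\eqref{eq:run}, for large $n$ we have $p_n(j^m)\le(c_2/c_1)(1+m/2)^{-\beta}$, which is summable because $\beta>1$. For each $R$, the definition of $M$ gives $\limsup_nf_n(R)\le M$. By dominated convergence, the sum of the negative terms of the series tends to $0$. Hence so does the sum of the positive terms, and every term tends to $0$. Finally, $\liminf_np_n(j^m)\ge(c_1/c_2)(1+m)^{-\beta}>0$, so $f_n(J)\to M$.
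\end{proof}

\subsection*{Words with almost the same effect}
Inequalities between vectors are meant coordinatewise.

\begin{lemma}\label{lem:close}
Let $(w,i)$ be a state and $\varepsilon>0$. There are a positive row vector $z$ and words $J_g$, $g\in G$, which do not begin with $i$ and end with $k$, such that
\[
  \theta(J_g)=g,\qquad e^{-\varepsilon}z<wA_{J_g}<e^{\varepsilon}z .
\]
\end{lemma}

\begin{proof}
Let $q=\abs G$, $U=(12)^q$ and $V=(12\cdots k)^q$, so that $\theta(U)=\theta(V)=1$.

Let $y$ be a positive row vector and $t=y_3+\dots+y_k$. The matrices $A_1$ and $A_2$ fix $y_3,\dots,y_k$, and each replaces one of the numbers $y_1+t$, $y_2+t$ by their sum. So $\lambda^{-a}yA_U^a$ converges, as $a\to\infty$, to a non-zero non-negative vector, where $\lambda=\bigl(\frac{1+\sqrt5}2\bigr)^{2q}$.

When the letters are applied cyclically, each new coordinate is the sum of the previous $k$. So $A_V$ is a positive matrix with Perron eigenvalue $\rho=\tau^{kq}$, where $\tau>1$ is a root of $X^k-X^{k-1}-\dots-1$. The number $\tau$ is a Pisot number of degree $k$~\cite{Bra51}, so each of its positive powers has degree $k\ge3$. Hence $\log\lambda/\log\rho$ is irrational. (For $k=3$ this pair of eigenvalues appears in~\cite[\S10]{DL26}.)

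Since $\theta$ is onto, we can choose words $K_g$ that contain every letter, do not begin with $i$, and satisfy $\theta(K_g)=g$. Then $wA_{K_g}>0$. Let $v>0$ be a left Perron eigenvector of $A_V$. By the Perron--Frobenius theorem, there are $\gamma_g>0$ such that
\[
  \lambda^{-a}\rho^{-b}\,wA_{K_g}A_U^aA_V^b\longrightarrow\gamma_g\,v\qquad(a,b\to\infty).
\]
Fix $a_0\ge1$ such that, for $a,b\ge a_0$ and every $g$, the coordinates of the two sides differ by a factor less than $e^{\varepsilon/2}$. By irrationality, the numbers $a\log\lambda+b\log\rho$ with $a,b\ge a_0$ meet every open interval of length $\varepsilon$ that lies far enough to the right. So, for $T$ large, there are $a_g,b_g\ge a_0$ with
\[
  \abs{\log\gamma_g+a_g\log\lambda+b_g\log\rho-T}<\varepsilon/2 .
\]
Take $J_g=K_gU^{a_g}V^{b_g}$ and $z=e^Tv$.
\end{proof}

\begin{proposition}\label{prop:equi}
For every $g\in G$, $f(x,g)\to1/\abs G$ as $\abs x\to0$.
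\end{proposition}

\begin{proof}
Since $\sum_gf(x,g)=1$, it suffices to show that $M\le1/\abs G$. Choose $g_0\in G$, an index $i$ and states $x_n=(w^{(n)},i)$ such that $\abs{x_n}\to0$, $f(x_n,g_0)\to M$, and $w^{(n)}/\abs{w^{(n)}}$ converges to some $w$. Let $\varepsilon>0$, let $J_g$ be the words of Lemma~\ref{lem:close} for the state $(w,i)$, and put $y_n=w^{(n)}A_{J_{g_0}}$. For large $n$ and every $g$,
\[
  e^{-2\varepsilon}y_n\le w^{(n)}A_{J_g}\le e^{2\varepsilon}y_n ,
\]
and therefore
\[
  S(e^{2\varepsilon}y_n,k)\ \subset\ S(x_nJ_g)\ \subset\ S(e^{-2\varepsilon}y_n,k).
\]
By Theorem~\ref{thm:GMR}, the ratio of the cardinalities of the first and the last set tends to $e^{-4\beta\varepsilon}$. By Lemma~\ref{lem:max}, the proportion of the words in the middle set with $\theta(I)=g^{-1}g_0$ tends to $M$. Hence
\[
  \liminf_{n\to\infty}f\bigl((e^{-2\varepsilon}y_n,k),\,g^{-1}g_0\bigr)\ \ge\ e^{-4\beta\varepsilon}M\qquad(g\in G).
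\]
Summing over $g$ gives $1\ge\abs G\,e^{-4\beta\varepsilon}M$. Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Apply Proposition~\ref{prop:equi} to the states $(\one^T/r,i)$, $i\in\cA$. Every non-empty word with $\nu_I\le r$ lies in exactly $k-1$ of the corresponding sets. So, for every homomorphism of $\cA^*$ onto $G$, its values on $\{I:\nu_I\le r\}$ equidistribute as $r\to\infty$. Apply this to the homomorphism $I\mapsto\theta(\bar I)^{-1}$, and use Lemma~\ref{lem:length}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pal}]
The stabilizer of $0$ has index $k+1$ in the symmetric group of $\{0,\dots,k\}$. By Lemma~\ref{lem:parity}, Theorem~\ref{thm:equi} and~\eqref{eq:B},
\[
  \sum_{m\le n,\ m\text{ even}}b(m)\sim\frac{\kappa}{k+1}\,n^\beta,\qquad
  \sum_{m\le n,\ m\text{ odd}}b(m)\sim\frac{k\kappa}{k+1}\,n^\beta .
\]
Sum~\eqref{eq:P} along each parity. By~\eqref{eq:C}, $(k-1)\kappa/(k+1)=(\beta+1)C/(k^2-1)$.
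\end{proof}

\begin{remark}[two letters]
For $k=2$ we have $b(n)=\varphi(n+2)$, so~\eqref{eq:B} holds with $\beta=2$ and $\kappa=3/\pi^2$. Then~\eqref{eq:C} gives the constant $1/\pi^2$ of Lipatov and Mignosi. The factor $k$ in Theorem~\ref{thm:pal} becomes the familiar fact that $\varphi$ is on average twice as large on odd integers as on even ones.
\end{remark}

\section{Large alphabets}\label{sec:large}

In this section we prove Theorem~\ref{thm:large}. By Section~\ref{sec:matrices}, $\beta$ is the abscissa of convergence of $\sum_I\nu_I^{-s}$. We grade this series by the number of runs, as in~\cite{GMR19,DL26}, and bound it with a positive test function, as in~\cite[\S8]{DL26}. Here a function with three values is enough.

Let $I\ne\emptyset$ end with $i$, and let $w=\one^TA_I/\nu_I$. Then $\abs w=1$, and $\sum_{j\ne i}w_j\le\frac12$ because the last matrix applied is $A_i$. By~\eqref{eq:run}, appending a run $j^m$ with $j\neq i$ multiplies $\nu_I^{-s}$ by $(1+m(1-w_j))^{-s}$, which we call the \textbf{weight} of the run. The total weight of the runs that can be appended to $I$ is
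\[
  W(I)=\sum_{j\ne i}\psi(w_j),\qquad \psi(t)=\sum_{m\ge1}\bigl(1+m(1-t)\bigr)^{-s}.
\]
The function $\psi$ is increasing and convex on $[0,\frac12]$, and $\psi(0)=\zeta(s)-1$, where $\zeta$ is Riemann's function. So, if $w_j\le t_0\le\frac12$ for all $j\ne i$,
\begin{equation}\label{eq:W}
  (k-1)\psi(0)\ \le\ W(I)\ \le\ (k-1)\psi(0)+\frac{\psi(t_0)}{2t_0}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $k$ be large; all implied constants are absolute. Define $\sigma$ by $(k-1)(\zeta(\sigma)-1)=1$. Then $2^\sigma=(k-1)\bigl(1+(2/3)^\sigma+O(2^{-\sigma})\bigr)$, and so
\[
  \sigma=\log_2k+\frac{k^{1-\log_23}}{\log2}+O(k^{-1}).
\]
Since $\log_21.72>0.78$, it suffices to prove that $\sigma\le\beta\le\sigma+O(1.72^{-\sigma})$.

\textbf{Lower bound.} For $s=\sigma$, \eqref{eq:W} gives $W(I)\ge1$. So the sum of $\nu_I^{-s}$ over the words with $r$ maximal runs does not decrease with $r\ge1$, and the series diverges.

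\textbf{Upper bound.} Let $s=\sigma+\eta$ with $0<\eta\le1$, and put $\Lambda=2^{-\eta}\ge\frac12$ and $\xi=(2/3)^s$. Then $(k-1)\psi(0)\le\Lambda$. Call an appended run $j^m$ \emph{plain} if $m=1$ and $w_j\le\frac1{10}$; the first run of a word is never counted as plain. There is an absolute constant $K$ with the following properties.
\begin{enumerate}
\item[(a)] $W(I)\le\Lambda+K\xi$ for every $I$. This is~\eqref{eq:W} with $t_0=\frac12$.
\item[(b)] $W(I)\le\Lambda+K\,1.72^{-s}$ if the last two runs of $I$ are plain. Indeed, after one plain run the largest coordinate of $w$ is $1/(2-w_j)\le\frac{10}{19}$. After a second one, all the coordinates but the largest are at most $(\frac{10}{19})^2<0.28$, and we use~\eqref{eq:W} with $t_0=0.28$.
\item[(c)] The runs that can be appended to $I$ and are not plain have total weight at most $K\xi$. Indeed, at most five letters $j\ne i$ have $w_j>\frac1{10}$, and each contributes at most $\psi(\frac12)=O(\xi)$. By convexity, as in~\eqref{eq:W}, the runs with $m\ge2$ contribute $O(k3^{-s}+2^{-s})=O(\xi)$.
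\end{enumerate}
Put $H(I)=1$ if the last two runs of $I$ are plain, $H(I)=1+4K\xi$ if the last run is not plain, and $H(I)=1+2K\xi$ otherwise. By (a)--(c), the sum $\sum_{j\ne i}\sum_m(\nu_{Ij^m}/\nu_I)^{-s}H(Ij^m)$ is at most
\[
  \begin{cases}
  \Lambda+K\,1.72^{-s}+4K^2\xi^2, & \text{if }H(I)=1,\\
  \Lambda+K\xi+4K^2\xi^2, & \text{if }H(I)=1+2K\xi,\\
  (\Lambda+K\xi)(1+2K\xi)+2K^2\xi^2, & \text{if }H(I)=1+4K\xi .
  \end{cases}
\]
Since $\Lambda\ge\frac12$ and $\xi^2\le1.72^{-s}$, in each case this is at most $(\Lambda+K'1.72^{-\sigma})H(I)$, with $K'=K+4K^2$. Choose $\eta=4K'1.72^{-\sigma}$, which is at most $1$ for large $k$. Then $\Lambda\le1-\eta/2$, and the last factor is at most $1-\eta/4$. So the sum of $\nu_I^{-s}H(I)$ over the words with $r$ maximal runs, which is finite for $r=1$, decays geometrically in $r$. Since $H\ge1$, the series $\sum_I\nu_I^{-s}$ converges, and $\beta\le\sigma+\eta$.
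\end{proof}

\end{document}
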